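# Minimal Legendrian submanifolds beyond the first gap

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $F:M^n\to\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge3$, be a minimal Legendrian immersion of a connected manifold, with second fundamental form $\mathbf B$. Put
$$S=|\mathbf B|^2,\qquad \Theta=\max_{|x|=1}|\mathbf B(x,x)|,\qquad c_n=\frac{(n-1)(n+2)}n .$$
We say that $M$ *is* a given example if their universal covers agree up to $U(n+1)$. The *Calabi torus*
$$\mathcal C(t,x)=\tfrac1{\sqrt{n+1}}\big(e^{-i\sqrt n\,t},\ \sqrt n\,e^{it/\sqrt n}x\big),\qquad x\in\mathbb S^{n-1},$$
has $S\equiv c_n$.

Luo, Sun and Yin [LSY1] proved that a closed $M$ with $S\le\frac{n+2}{\sqrt n}\Theta$, or with $n=3$ and $S\le2+\Theta^2$, is totally geodesic or $\mathcal C$. Wu and Yang [WY] obtained the same conclusion from an eigenvalue pinching. All these hypotheses imply $S\le c_n$. The best known result is the recent solution of a conjecture of Luo and Sun.

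**Theorem 0** ([LSY2]). *If $M$ is closed and $S\le c_n$, then $M$ is totally geodesic or $\mathcal C$.*

For $n=3$, the best previous conditions I know on $\Theta$ alone and on the Ricci curvature alone are $\Theta^2\le\frac23$ [LSY1] and $\mathrm{Ric}\ge\frac34$ [MRU]. Each forces a closed $M$ to be totally geodesic.

We go beyond Theorem 0 in two ways. The first involves two more examples in $\mathbb S^7$:

- the flat torus $\mathcal T=\{\frac12(e^{i\theta_0},\dots,e^{i\theta_3}):\sum\theta_j=0\}$, with $S=6$;
- the exotic Berger sphere $\mathcal B$ of [CDVV], with $S=\frac{16}3$. It is the $SU(2)$-orbit of $(z_1^3+z_2^3)/\sqrt2$ in $\mathrm{Sym}^3\mathbb C^2$.

**Theorem A.** *Let $n=3$ and let $M$ be closed. If $\Theta^2\le\frac43$, then $M$ is totally geodesic, $\mathcal C$, $\mathcal B$ or $\mathcal T$. In particular, if $\mathrm{Ric}\ge0$, then $M$ is totally geodesic, $\mathcal C$ or $\mathcal T$.*

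The constant is optimal, since $\Theta^2\equiv\frac43$ on $\mathcal C$, $\mathcal B$ and $\mathcal T$. For $n=3$ we have
$$S\le2+\Theta^2\ \Longrightarrow\ S\le c_3\ \Longrightarrow\ \mathrm{Ric}\ge0\ \Longrightarrow\ \Theta^2\le\tfrac43. \tag{1}$$
The examples $\mathcal T$ and $\mathcal B$ show that the last two implications are strict.

The second result crosses the threshold $c_n$ in every dimension and drops compactness. Let $w:\mathbb R\to\mathbb C^{n+1}$ solve
$$\dot w_j=\epsilon_j\prod_{k\ne j}\overline{w_k},\qquad \epsilon_0=-1,\quad \epsilon_1=\dots=\epsilon_n=1,\qquad \operatorname{Im}(w_0\cdots w_n)\ne0 .$$
We call the radial projection to $\mathbb S^{2n+1}$ of
$$(t,x)\mapsto\big(w_0(t),w_1(t)x_1,\dots,w_n(t)x_n\big),\qquad x\in\mathbb S^{n-1},$$
a *Joyce cylinder*. These are links of Joyce's cones of evolving quadrics [J], and they include $\mathcal C$.

**Theorem B.** *For every $n\ge3$ there is $\delta_n>0$ such that every complete $M$ with $S\le c_n+\delta_n$ is totally geodesic or a Joyce cylinder.*

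**Corollary C** (second gap). *If $M$ is complete and $c_n\le S\le c_n+\delta_n$, then $M$ is $\mathcal C$.*

Examples other than $\mathcal C$ are unavoidable in Theorem B: for every $\delta>0$, infinitely many closed ones satisfy $S\le c_n+\delta$ (Section 4). The constant $\delta_n$ comes from a compactness argument and is not explicit. Theorem B uses Theorem 0, while Theorem A is independent of it.

## 2. Preliminaries

We identify a symmetric tensor with its polynomial, and we use tensor norms and the summation convention. The tensors $\sigma(x,y,z)=\langle\mathbf B(x,y),iz\rangle$ and $T=\nabla\sigma$ are symmetric and trace-free. Also $S=|\sigma|^2$ and $\Theta=\max_{|x|=1}\sigma(x,x,x)$. Write $\sigma_x=\sigma(x,\cdot,\cdot)$ and $G_{ij}=\sigma_{iab}\sigma_{jab}$. The Gauss and Simons equations give (see [LSY1])
$$\mathrm{Ric}=(n-1)g-G,\qquad (\Delta\sigma)(x,x,x)=(n+1)\sigma(x,x,x)+2\operatorname{tr}\sigma_x^3-3\sigma(Gx,x,x). \tag{2}$$

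The pair $(g,\sigma)$ determines $F$ up to $U(n+1)$. Minimal immersions are analytic, so two complete ones that share an open piece have the same universal cover.

For a unit vector $e$, put
$$\gamma_e(x)=n^{-1/2}\big((n+2)\langle x,e\rangle^3-3\langle x,e\rangle|x|^2\big).$$
This is the cubic form of $\mathcal C$.

**Lemma 1** ([LSY2, Lemma 2.1]). *We have $G(e,e)\le\frac n{n+2}S$, with equality only if $\sigma\in\mathbb R\gamma_e$.*

*Proof.* Let $\theta=\sigma(e,e,e)$, and let $b,h,\tau$ be the restrictions of $\sigma(e,e,\cdot)$, $\sigma_e$, $\sigma$ to $e^\perp$. Then
$$nS-(n+2)G(e,e)=2\big((n-1)|h|^2-\theta^2\big)+(n-4)|b|^2+n|\tau|^2 .$$
Here $\operatorname{tr}h=-\theta$ and $|\tau|^2\ge\frac3{n+1}|\operatorname{tr}\tau|^2=\frac3{n+1}|b|^2$. Finally, $n-4+\frac{3n}{n+1}>0$. ∎

For $n=3$ we obtain $\frac32\Theta^2\le\lambda_{\max}(G)\le\frac35S$, which gives (1).

## 3. Proof of Theorem A

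Combining a weighted Simons identity with the identity (7) below is the strategy of [HSY] and [LSY2], and the tensor $N$ below appears in [HSY]. The new ingredients are a sharp estimate for $N$, two further divergence identities, and Proposition 3.

Let $H_k$ be the space of trace-free symmetric $k$-tensors on $\mathbb R^3$. For $\sigma\in H_3$ put
$$J=S^2-2|G|^2,\qquad V_i=\sigma_{ijk}G_{jk},\qquad P=\tfrac32S^2-\tfrac52J,\qquad p=4S-P .$$
Let $J'\in H_3$ be the gradient of the polynomial $J$. With $w=x_1+ix_2$, we use three test cubics.

| cubic | $G$ | $S$ | $J$ | $\lvert V\rvert^2$ |
|---|---|---|---|---|
| $\varphi_C=x_3^3-\frac32x_3(x_1^2+x_2^2)$ | $\mathrm{diag}(\frac12,\frac12,\frac32)$ | $\frac52$ | $\frac34$ | $1$ |
| $\varphi_B=\operatorname{Re}w^3$ | $\mathrm{diag}(2,2,0)$ | $4$ | $0$ | $0$ |
| $\varphi_T=6x_1x_2x_3$ | $\mathrm{diag}(2,2,2)$ | $6$ | $12$ | $0$ |

The cubic forms of $\mathcal C,\mathcal B,\mathcal T$ are $\frac2{\sqrt3}\varphi_C$, $\frac2{\sqrt3}\varphi_B$, $\varphi_T$. We call these, up to $O(3)$, the *model cubics*.

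### 3.1. Algebra of the cubic form

Let $\lambda_i$ be the eigenvalues of $G$. By (2), the sectional curvatures in an eigenframe are $K_{ij}=1+\frac S2-\lambda_i-\lambda_j$.

**Lemma 2.**
$$|J'|^2=\tfrac{16}3SJ-\tfrac{32}5|V|^2,\qquad \sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2=\tfrac12S^2-\tfrac32J-\tfrac32|V|^2 .$$

*Proof.* Since $\sum_{i<j}(\lambda_i-\lambda_j)^2=\frac12(S^2-3J)$, both claims reduce to identities between invariants of degree six.

The complexification of $H_3$ is the space of binary sextics, whose invariants are classically generated in degrees $2,4,6,10,15$. So the invariants of degree six form a three-dimensional space. By the table, $S^3$, $SJ$, $|V|^2$ is a basis, and it suffices to check the identities on the three test cubics.

The stabilizer of each test cubic in $O(3)$ fixes only a line in $H_3$. Hence $J'=4J\sigma/S$ there, and both identities follow from the table. ∎

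Define
$$\Psi=8S^2+8J-\tfrac32S^3-\tfrac56SJ-17|V|^2-\tfrac18Jp .$$

**Proposition 3.** *If $\sigma\in H_3$ and $\Theta^2\le\frac43$, then $J\ge0$, $S\le6$ and $\Psi\ge0$. Moreover, $\Psi=0$ only if $\sigma$ is zero or a model cubic.*

*Proof.* **Step 1: normal form.** Assume $\sigma\neq0$ and put $\bar\sigma=\sigma/\Theta$. Let $e_1$ maximize $\bar\sigma$ on the unit sphere, and diagonalize $\bar\sigma_{e_1}$. Up to symmetry, the components that may be nonzero are
$$\bar\sigma_{111}=1,\quad \bar\sigma_{122}=-\tfrac{1+d}2,\quad \bar\sigma_{133}=-\tfrac{1-d}2,\quad \bar\sigma_{222}=-\bar\sigma_{233}=\tfrac{m_1}2,\quad \bar\sigma_{223}=-\bar\sigma_{333}=\tfrac{m_2}2 .$$
We may assume $d,m_1,m_2\ge0$. Put $z_i=m_i^2$ and $z=z_1+z_2$. Then
$$2\bar G=\begin{pmatrix}3+d^2&-dm_1&-dm_2\\-dm_1&(1+d)^2+z&0\\-dm_2&0&(1-d)^2+z\end{pmatrix},$$
and therefore
$$\begin{gathered}\bar S=\tfrac52+\tfrac32d^2+z,\qquad \bar J=\tfrac34(1-d^2)^2+3z\ge0,\\ |\bar V|^2=\big(1-d^2-\tfrac z2\big)^2+\tfrac{d^2}4\big((3+d)^2z_1+(3-d)^2z_2\big).\end{gathered} \tag{3}$$

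**Step 2: the constraint.** We claim that $d\le1$, and that $(z_1,z_2)$ lies in the triangle with vertices $(0,0)$, $(\alpha_1,0)$, $(0,\alpha_2)$, where
$$\alpha_1=(1-d)^2(2+d)\ \le\ \alpha_2=\frac{8(1-d)}{4-d}.$$

Let $\xi=\cos\phi\,e_2+\sin\phi\,e_3$. Put $\beta=3\phi\in[0,\frac\pi2]$, $c=\cos2\phi\in[\frac12,1]$ and $a=\frac12(1+dc)$. Evaluating $\bar\sigma\le1$ at the unit vector $(-ae_1+\sqrt{1+2a}\,\xi)/(1+a)$ gives
$$0\le\tfrac12(m_1\cos\beta+m_2\sin\beta)=\bar\sigma(\xi,\xi,\xi)\le(1-a)\sqrt{1+2a}.$$
Hence $d\le1$. With $k(D)=(1-D)^2(2+D)$, we also get
$$(m_1\cos\beta+m_2\sin\beta)^2\le k(dc). \tag{4}$$
If $d=1$, the right side is $O(\beta^4)$, so $m_1=m_2=0$.

Let $d<1$, and note that $\sin^2\beta=\frac12(1-c)(1+2c)^2$. Let $\beta_*>0$ correspond to $c_*=1/(2-d)$. Substitution gives $k(dc_*)=\alpha_2\sin^2\beta_*$. The quotient
$$\frac{k(dc)-\alpha_1}{\sin^2\beta}=\frac{2d\,\big(3-d^2(1+c+c^2)\big)}{(1+2c)^2}$$
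is nonnegative and nonincreasing in $c$, and at $c_*$ it is at most $\alpha_2-\alpha_1$. So $\alpha_1\le\alpha_2$, and for $\beta\le\beta_*$ inequality (4) gives
$$(m_1\cos\beta+m_2\sin\beta)^2\le\alpha_1\cos^2\beta+\alpha_2\sin^2\beta .$$
This also holds for $\beta\ge\beta_*$, because then $m_1\cot\beta+m_2\le m_1\cot\beta_*+m_2\le\sqrt{\alpha_2}$. Taking $(\cos\beta,\sin\beta)$ parallel to $(m_1/\alpha_1,m_2/\alpha_2)$ gives $z_1/\alpha_1+z_2/\alpha_2\le1$, as claimed.

In particular $z\le\alpha_2\le2-\frac32d$. Hence $\bar S\le\frac92$ and $S\le6$.

**Step 3: the case $\Theta^2=\frac43$.** Substituting (3) gives $\frac94\Psi=f$, where
$$\begin{aligned}f={}&d^2(1-d^2)(167+26d^2-d^4)+(158-357d^2+136d^3-84d^4+3d^6)\,z\\&-(71+26d^2-d^4)\,z^2-4z^3-272d^3z_1 .\end{aligned}$$
This is concave in $(z_1,z_2)$ on the triangle, so it suffices to examine the vertices.

Let $0<d<1$. Clearly $f(0,0)>0$. Next,
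$$f(\alpha_1,0)=d(1-d)\big(522-984d+61d^2+500d^3+171d^4+84d^5+31d^6-d^8\big).$$
This is positive, because $500d^3+256+256\ge960d$ by the AM–GM inequality, and $61d^2-24d+10>0$. Finally, with $u=1-d$,
$$f(0,\alpha_2)=\frac{d\,u^2}{(4-d)^3}\big(1440+5128u+6172u^2+3158u^3+699u^4+92u^5+18u^6-2u^7-u^8\big)>0 .$$
Thus $f>0$ whenever $0<d<1$.

If $d=1$, then $z=0$ and $f=0$. If $d=0$, then $z\le2$ and $f=z(2-z)(79+4z)\ge0$. The zeros $(d,z)=(0,0)$, $(1,0)$, $(0,2)$ each determine one $O(3)$-orbit, and these are the model cubics.

**Step 4: the case $\Theta^2<\frac43$.** Write $\sigma=\sqrt s\,\sigma^*$ with $0<s<1$ and $\Theta(\sigma^*)^2=\frac43$. With all invariants on the right evaluated at $\sigma^*$,
$$s^{-2}\Psi(\sigma)=s\Psi+(1-s)\big(8S^2+8J-\tfrac s8JP\big).$$
This is positive, since $0\le J\le S^2/3\le12$ and $P\le\frac32S^2$. ∎

### 3.2. The derivative terms

For $\sigma\in H_3$ and $T\in H_4$, put
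$$U_{ijk}=\sigma_{iab}T_{abjk},\quad \Gamma_k=U_{iik},\quad X=|U|^2,\quad Y=U_{ijk}U_{jik},\quad A=G_{ij}T_{iabc}T_{jabc}.$$
Let $N$ be the symmetric part of the trace-free matrix $W_{ij}=\varepsilon_{iab}U_{abj}$.

We have $|W|^2=X-Y$ and $\varepsilon_{kij}W_{ij}=\Gamma_k$. The symmetrization of $U$ has squared norm $\frac13(X+2Y)$ and trace $\frac23\Gamma$. Every symmetric cubic $\tau$ on $\mathbb R^3$ satisfies $|\tau|^2\ge\frac35|\operatorname{tr}\tau|^2$. Therefore
$$|N|^2=X-Y-\tfrac12|\Gamma|^2,\qquad X+2Y\ge\tfrac45|\Gamma|^2. \tag{5}$$

**Lemma 4.**

(a) $5A=S|T|^2+4X+Y-|\Gamma|^2$.

(b) *If $S>0$, then* $|N|^2\le\big(\frac38S-\frac{15J}{112S}\big)|T|^2$.

*Proof.* Recall that $\mathrm{Sym}^2H_k=H_0\oplus H_2\oplus\dots\oplus H_{2k}$. So the $SO(3)$-invariant forms of bidegree $(2,2)$ span a space of dimension $4$ on $H_3\times H_4$, and of dimension $3$ on $H_3\times H_2$.

(a) The identity holds on the following four pairs. The last four columns are linearly independent, so it holds in general.

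| $\sigma$ | $T$ | $A$ | $S\lvert T\rvert^2$ | $X$ | $Y$ | $\lvert\Gamma\rvert^2$ |
|---|---|---|---|---|---|---|
| $\varphi_B$ | $x_3\operatorname{Im}w^3$ | $\frac32$ | $4$ | $1$ | $-\frac12$ | $0$ |
| $\varphi_B$ | $x_3\operatorname{Re}w^3$ | $\frac32$ | $4$ | $1$ | $\frac12$ | $1$ |
| $\varphi_B$ | $\operatorname{Re}w^4$ | $16$ | $32$ | $16$ | $0$ | $16$ |
| $\varphi_C$ | $\operatorname{Re}w^4$ | $4$ | $20$ | $0$ | $0$ | $0$ |

(b) For $E\in H_2$ we have $\langle N,E\rangle=\langle T,\Xi\rangle$, where $\Xi$ is the harmonic part of the quartic $\det(Ex,\sigma_xx,x)$. With $\sigma(E)_i=\sigma_{ijk}E_{jk}$, we claim that
$$28|\Xi|^2=13S|E|^2-15\operatorname{tr}(GE^2)-10|\sigma(E)|^2 .$$
Take $E=\mathrm{diag}(-1,-1,2)$ and $\sigma=\varphi_C,\varphi_B,\varphi_T$. Then $\Xi$ equals, respectively,
$$0,\qquad 3x_3\operatorname{Im}w^3,\qquad 6\big(x_3^2-\tfrac17|x|^2\big)(x_2^2-x_1^2),$$
with $|\Xi|^2=0,\ 9,\ \frac{72}7$. The three invariants on the right take the values $(15,7,9)$, $(24,4,0)$, $(36,12,0)$. These triples are independent and satisfy the claim, which proves it.

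The trace-free parts of $E^2$ and $G$ have squared norms $|E|^4/6$ and $(S^2-3J)/6$. Hence
$$\operatorname{tr}(GE^2)\ge\Big(\frac S3-\frac16\sqrt{S^2-3J}\Big)|E|^2\ge\Big(\frac S6+\frac J{4S}\Big)|E|^2 .$$
So $|\Xi|^2\le(\frac38S-\frac{15J}{112S})|E|^2$. Now take $E=N$ and apply Cauchy–Schwarz. ∎

### 3.3. Integration

Let $M^3$ be closed with $\Theta^2\le\frac43$, and let $T=\nabla\sigma$. Then
$$\nabla_kG_{ij}=U_{ijk}+U_{jik},\qquad \nabla S=2\Gamma,\qquad \operatorname{div}G=\Gamma.$$

The nonlinear term in the Simons equation (2) is $-\frac14$ times the gradient of $3|G|^2-2\operatorname{tr}(\sigma_i\sigma_j\sigma_i\sigma_j)$. On $H_3$ this polynomial equals $5|G|^2-S^2=P$ [LSY1, §3]. Since $\Delta\sigma$ is trace-free, it follows that
$$\Delta\sigma=(4-\tfrac32S)\sigma+\tfrac58J'.$$
The chain rule and Lemma 2 now give
$$\begin{aligned}\tfrac14\Delta S^2&=S|T|^2+2|\Gamma|^2+Sp,\\ \tfrac14\Delta J&=S|T|^2+2|\Gamma|^2-2(X+Y+A)+4J-\tfrac23SJ-|V|^2,\\ \tfrac12\operatorname{div}(J\nabla S)&=J|T|^2+\langle\nabla J,\Gamma\rangle+Jp .\end{aligned} \tag{6}$$

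Integration by parts and the Ricci identity give
$$\int_M\Big(\nabla_kG_{ij}\nabla_jG_{ik}-|\operatorname{div}G|^2+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2\Big)=0 .$$
By Lemma 2, this reads
$$\int_M\Big(X+3Y-|\Gamma|^2+\tfrac12S^2-\tfrac32J-\tfrac32|V|^2\Big)=0. \tag{7}$$

Integrate the three lines of (6) with weights $1$, $5$, $-\frac18$, and add $8$ times (7). Eliminating $A$ by Lemma 4(a), we get
$$0=\int_M\Big(\mathcal E-\tfrac18J|T|^2-\tfrac18\langle\nabla J,\Gamma\rangle+\Psi\Big),\qquad \mathcal E=4S|T|^2+6|\Gamma|^2-10X+12Y .$$
By (5), Lemma 4(b), $J\ge0$ and $S\le6$,
$$\mathcal E=4S|T|^2-\tfrac{32}3|N|^2+\tfrac23(X+2Y)+\tfrac23|\Gamma|^2\ \ge\ \tfrac5{21}J|T|^2+\tfrac65|\Gamma|^2 .$$
This bound is trivial where $S=0$. By Lemma 2, $|\nabla J|^2\le|J'|^2|T|^2\le32J|T|^2$, so
$$\tfrac18|\nabla J||\Gamma|\le\tfrac19J|T|^2+\tfrac98|\Gamma|^2.$$
Therefore
$$0\ge\int_M\Big(\tfrac1{504}J|T|^2+\tfrac3{40}|\Gamma|^2+\Psi\Big).$$
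By Proposition 3, all three terms vanish. So $S$ is constant, and $\sigma$ is either zero everywhere or the same model cubic everywhere.

### 3.4. The equality cases

For the model cubics of $\mathcal C$ and $\mathcal T$ we have $J>0$, so $\sigma$ is parallel. By the Gauss equation, the universal cover is $\mathbb R\times \mathbb S^2$ (with sphere curvature $\frac43$) or $\mathbb R^3$, respectively, and it carries the standard cubic form. Thus $M$ is $\mathcal C$ or $\mathcal T$.

In the remaining case, choose a local orthonormal frame $e_i$, with dual coframe $x_i$, such that $\sigma=\frac2{\sqrt3}\operatorname{Re}w^3$. Put $\omega_{ij}=\langle\nabla e_i,e_j\rangle$ and $\eta=\omega_{13}+i\omega_{23}$. Then
$$\nabla\sigma=2\sqrt3\operatorname{Re}\big(-i\omega_{12}\otimes w^3+\eta\otimes x_3w^2\big).$$
Symmetry of this tensor means that $w\wedge\eta=0$ and $x_3\wedge\eta=3i\,w\wedge\omega_{12}$. Hence $\omega_{12}=\kappa x_3$ and $\eta=-3i\kappa w$ for a real function $\kappa$.

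Since $S$ is constant, $192\kappa^2=|T|^2=-p=\frac{64}3$. After possibly reversing $e_3$, we have $\kappa=\frac13$. So the frame has prescribed constant structure coefficients, and $(g,\sigma)$ is locally unique. The same computation applies to $\mathcal B$, so $M$ is $\mathcal B$.

The statement about $\mathrm{Ric}\ge0$ follows from (1), because $\mathcal B$ has the Ricci eigenvalue $-\frac23$. This proves Theorem A. ∎

## 4. Joyce cylinders

From now on $n\ge3$ is arbitrary. For a solution $w$ of the system in Section 1, put $\Pi=w_0\cdots w_n$, $r_j=|w_j|^2$ and $a_j=\epsilon_j/r_j$. Then
$$\dot w_j=\bar\Pi a_jw_j,\qquad \dot r_j=2\epsilon_j\operatorname{Re}\Pi,\qquad \dot\Pi=|\Pi|^2\textstyle\sum_ja_j .$$
So $\operatorname{Im}\Pi$ and $r_0+r_j$ ($j\ge1$) are constant. Thus $w$ exists for all time and stays in a compact subset of $\{\operatorname{Im}\Pi\ne0\}$.

The time-$t$ slice $\Sigma_t$ lies in the Lagrangian plane $\bigoplus_j\mathbb Rw_j$. In orthonormal coordinates on that plane, it is a component of $\{|y|=1,\ \sum a_jy_j^2=0\}$. Let $\nu$ and $k$ be its unit normal and second fundamental form in the unit sphere of the plane.

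The tangent space of the cylinder is $T\Sigma_t\oplus\mathbb R\,\bar\Pi\nu$. Hence the cylinder is immersed and complete. Its cone is Lagrangian with constant phase, so the cylinder is minimal Legendrian. With $e=\bar\Pi\nu/|\Pi|$, on $T\Sigma_t$ we have $\sigma=0$ and $\sigma_e=\frac{\operatorname{Im}\Pi}{|\Pi|}k$. Since $\sigma$ is trace-free,
$$S=\frac{(\operatorname{Im}\Pi)^2}{|\Pi|^2}\big((\operatorname{tr}k)^2+3|k|^2\big). \tag{8}$$
The data $\operatorname{Re}\Pi=0$ and $a_1=\dots=a_n=-a_0/n$ give $\mathcal C$.

**Lemma 5.** *Every Joyce cylinder other than $\mathcal C$ has a point where $S<c_n$.*

*Proof.* The bounded function $r_1$ cannot be strictly convex or strictly concave on $\mathbb R$. So $\sum_ja_j=0$ at some time. At that time, assume $a_1=\max_ja_j$ and put $\rho=-a_0/a_1\in(1,n]$.

At a point of $\Sigma_t$ in the $(y_0,y_1)$-plane, the principal curvatures are, up to a common sign, $a_j/(a_1\sqrt\rho)$ for $j\ge2$. There
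$$(\operatorname{tr}k)^2+3|k|^2\le\frac{(\rho-1)(\rho+2)}{\rho}\le c_n .$$
By (8), $S\ge c_n$ at this point forces $\rho=n$ and $\operatorname{Re}\Pi=0$. These are the data of $\mathcal C$. ∎

Corollary C follows at once from Theorem B and Lemma 5.

To obtain closed examples, take positive integers $a_1,\dots,a_n$, not all equal, with $a_0=-\sum_{j\ge1}a_j$ and $\operatorname{Re}\Pi=0$. Then $\Pi$ is constant and $w$ is periodic. By (8), $S\to c_n$ uniformly as all ratios $a_j/a_1$ ($j\ge1$) tend to $1$. Since $\min S<c_n$ on each example, infinitely many noncongruent closed examples satisfy $S\le c_n+\delta$.

## 5. Proof of Theorem B

We use the standard compactness theorem. A sequence of pointed complete minimal Legendrian immersions with uniformly bounded $S$ subconverges smoothly, in the pointed Cheeger–Gromov sense, to a complete one. Indeed, such immersions are locally graphs of uniform size, and elliptic estimates bound all derivatives.

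### 5.1. The complete case at the threshold

**Lemma 6.** *If $M$ is complete and $S\le c_n$, then $M$ is totally geodesic or $\mathcal C$.*

*Proof.* We may assume that $M$ is simply connected and, by Theorem 0, noncompact. Lemma 1 gives $\mathrm{Ric}\ge0$.

Suppose first that $M$ contains a line. By the Cheeger–Gromoll theorem, $M=\mathbb R\times M'$. The unit field $e$ along $\mathbb R$ has $G(e,e)=n-1$, so $\sigma=\gamma_{\pm e}$ by Lemma 1. By the Gauss equation, $M'$ has constant curvature $1+\frac1n$. Thus $M$ is $\mathcal C$.

In general, take a pointed limit along a ray of $M$. The limit contains a line. By the argument just given, it is a product $\mathbb R\times M'$ with $M'$ compact, and it is $\mathcal C$.

Choose unitary coordinates in which the limit has the form given in Section 1, and let $F_0$ be the first coordinate of $F$. Since $\Delta F_0=-nF_0$, the vector field $Z=\operatorname{Im}(\bar F_0\nabla F_0)$ is divergence-free on $M$. On the limit, $Z=-\frac{\sqrt n}{n+1}\partial_t$. Hence $M$ contains an embedded copy of $M'$ through which $Z$ has nonzero flux.

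This hypersurface separates the simply connected manifold $M$. By the divergence theorem, neither side has compact closure. So $M$ has at least two ends, and therefore contains a line. ∎

Fix a small $\epsilon>0$. By compactness and Lemma 6, there is $\delta>0$ such that, on every complete $M$ with $S\le c_n+\delta$, the following holds at every point: $|T|<\epsilon$, and $\sigma$ is within $\epsilon$ of $0$ or of some $\gamma_e$.

By connectedness, the same alternative holds at all points. If $|\sigma|<\epsilon$ everywhere, Lemma 6 shows that $M$ is totally geodesic. So from now on we assume that, at every point,
$$|T|<\epsilon,\qquad \min_{|e|=1}|\sigma-\gamma_e|<\epsilon. \tag{9}$$

### 5.2. The cubic form has a linear factor

The vector $e$ is the unique maximum point of $\gamma_e$ on the unit sphere, and it is nondegenerate. By (9) and the implicit function theorem, the maximum point of $\sigma$ is therefore a smooth unit vector field, which we again call $e$. It satisfies $\sigma_ee=\Theta e$.

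Let $h$ and $\tau$ be the restrictions of $\sigma_e$ and $\sigma$ to $e^\perp$. Then $\tau$ is trace-free, $\tau=O(\epsilon)$ and $h=-n^{-1/2}g+O(\epsilon)$. All implied constants depend only on $n$.

**Proposition 7.** *If $\epsilon=\epsilon(n)$ is small enough, then $\tau\equiv0$. Moreover, there is a function $\kappa$ with $\nabla_xe=\kappa hx$ for all $x\perp e$.*

*Proof.* Let $D$ be the induced connection on $e^\perp$, and let $\Delta^D$ be its rough Laplacian on $M$. Put
$$(h\vee b)(x,y,z)=h(x,y)\langle b,z\rangle+h(y,z)\langle b,x\rangle+h(z,x)\langle b,y\rangle .$$
For $x,y,z\perp e$ and any tangent vector $\xi$, differentiating the definitions gives
$$\begin{aligned}T(e,e,x,\xi)&=\langle(\Theta-2h)x,\nabla_\xi e\rangle,\\ T(e,x,y,\xi)&=(D_\xi h)(x,y)-\tau(x,y,\nabla_\xi e),\\ T(x,y,z,\xi)&=(D_\xi\tau+h\vee\nabla_\xi e)(x,y,z).\end{aligned} \tag{10}$$
The first line shows that $\nabla e=O(\epsilon)$. Put $v=\nabla_ee$. For $x\perp e$, write $\nabla_xe=\kappa hx+Lx$ with $\operatorname{tr}L=0$. Then $\kappa=O(\epsilon)$.

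*Estimate of $L$.* Both $T$ and $(h\vee hu)(x,y,z)$ are totally symmetric in their four arguments. So the last line of (10) gives, for $u\perp e$,
$$(h\vee Lu)(x,y,z)-(h\vee Lz)(x,y,u)=O(|D\tau|).$$
Replace $h$ by $-n^{-1/2}g$ and take the trace in $x,z$. This gives $nL-L^{\mathsf T}=O(|D\tau|+\epsilon|L|)$. Hence
$$L=O(|D\tau|). \tag{11}$$

*The equation for $\tau$.* Let $E_k$ be an orthonormal basis of $TM$, and let $x\perp e$ be a unit vector. Differentiate the last line of (10), and use the second line. For some $b\perp e$ independent of $x$, we get
$$\begin{aligned}(\Delta\sigma)(x,x,x)={}&(\Delta^D\tau)(x,x,x)+6\sum_kT(e,x,x,E_k)\langle\nabla_{E_k}e,x\rangle\\&+h(x,x)\langle b,x\rangle+O(\epsilon^2|\tau|).\end{aligned}$$
By (10) and (11), up to errors $O(\epsilon|D\tau|)$ the sum equals
$$\begin{aligned}&T(e,e,x,x)\langle v,x\rangle+\kappa\,T(x,x,hx,e)\\&\quad=\kappa\big(\Theta h(x,x)-2|hx|^2\big)\langle v,x\rangle+\kappa\big(h(x,x)\langle v,hx\rangle+2|hx|^2\langle v,x\rangle\big)\\&\quad=\kappa\,h(x,x)\,\langle\Theta v+hv,x\rangle .\end{aligned}$$
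The terms containing $|hx|^2$ cancel, and what remains is again divisible by $h(x,x)$.

On the other hand,
$$\begin{aligned}\operatorname{tr}\sigma_x^3&=3\tau(x,hx,hx)+O(|\tau|^3),\\ \sigma(Gx,x,x)&=2\tau(h^2x,x,x)+\langle h,\tau_x\rangle h(x,x)+O(|\tau|^3).\end{aligned}$$
Since $\tau$ is trace-free, (2) gives $(\Delta\sigma)|_{e^\perp}=(n+1)\tau+O(\epsilon|\tau|)$. Altogether, for some $b'\perp e$,
$$\Delta^D\tau=(n+1)\tau+h\vee b'+R,\qquad R=O\big(\epsilon(|\tau|+|D\tau|)\big).$$

Both $\tau$ and $\Delta^D\tau$ are trace-free. Taking the trace gives $(\operatorname{tr}h+2h)b'=-\operatorname{tr}R$, so $b'=O(|R|)$. For small $\epsilon$ it follows that
$$\tfrac12\Delta|\tau|^2\ge|D\tau|^2+(n+1)|\tau|^2-C\epsilon|\tau|\big(|\tau|+|D\tau|\big)\ge|\tau|^2 .$$
The function $|\tau|^2$ is bounded, and $M$ is complete with bounded curvature. The Omori–Yau maximum principle gives $\tau\equiv0$. Then $L=0$ by (11). ∎

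### 5.3. Identification of the immersion

For special Lagrangian 3-folds, the relation between reducible cubic forms and evolving quadrics is due to Bryant [Br]. We give a direct argument in our setting. Write $\partial$ for the flat derivative in $\mathbb C^{n+1}$.

By Proposition 7, $e^\perp$ is integrable. Let $\Sigma$ be a small connected piece of a leaf. For $x,y$ tangent to $\Sigma$, we have
$$\partial_xy=D_xy+h(x,y)(i-\kappa)e-\langle x,y\rangle F,\qquad \partial_xe=(\kappa+i)hx .$$
By (10), we also have $Dh=h\vee v$ along $\Sigma$.

**The leaf lies in a Lagrangian plane.** We compute
$$\partial_x\big((i-\kappa)e\big)=-x(\kappa)e-(1+\kappa^2)hx .$$
The Codazzi equation of $\Sigma$ therefore gives $x(\kappa)hy=y(\kappa)hx$. Since $h$ is invertible and $\dim\Sigma\ge2$, $\kappa$ is constant on $\Sigma$.

Put $\nu=(i-\kappa)e/\sqrt{1+\kappa^2}$. By the formulas above, the Lagrangian plane $\Lambda=\mathbb RF\oplus T\Sigma\oplus\mathbb R\nu$ is constant along $\Sigma$. So $\Sigma$ is a hypersurface of the unit sphere of $\Lambda$. Its second fundamental form $k=\sqrt{1+\kappa^2}\,h$ is negative definite and satisfies $Dk=k\vee v$.

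**The leaf is a quadric.** This is a version of the classical Pick–Berwald theorem. Put $\rho=|\det k|^{-1/(n+1)}$. Tracing $Dk=k\vee v$ with $k^{-1}$ gives $d\rho=-\rho\langle v,\cdot\rangle$. At each point of $\Sigma$, define a symmetric bilinear form $Q$ on $\Lambda$ by
$$\begin{gathered}Q(F,F)=Q(F,x)=0,\qquad Q(F,\nu)=\rho,\qquad Q(x,y)=-\rho k(x,y),\\ Q(x,\nu)=x(\rho),\qquad Q(\nu,\nu)=\psi,\end{gathered}$$
where the function $\psi$ is still to be chosen.

Differentiation gives $(\partial_xQ)(F,\cdot)=0$ and
$$(\partial_xQ)(y,z)=-(\rho\,Dk+k\vee\nabla\rho)(x,y,z)=0 .$$
Hence, in terms of symmetric products,
$$\partial_xQ=2\,\nu\odot\beta x+\zeta(x)\,\nu\odot\nu$$
for an endomorphism $\beta$ of $T\Sigma$ and a $1$-form $\zeta$. The function $\psi$ enters $\beta$ only through the term $-\psi k$. We choose it so that $\operatorname{tr}(k^{-1}\beta)=0$.

The tangential part of $d(dQ)=0$ reads $kx\odot\beta y=ky\odot\beta x$. By unique factorization and $\dim\Sigma\ge2$, $\beta$ is a multiple of $k$, so $\beta=0$. Then $d(dQ)=0$ gives $\zeta(y)kx=\zeta(x)ky$, so $\zeta=0$.

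Thus $Q$ is constant. From its definition, it has signature $(n,1)$, and $\Sigma\subset\{Q=0\}$.

**Conclusion.** In suitable orthonormal coordinates on $\Lambda$, we have $Q=\sum\epsilon_jy_j^2/r_j$ with $r_j>0$, and $y_0>0$ on $\Sigma$. Along $\Sigma$ we have $e=\chi\nu$ for a constant nonreal unit complex number $\chi$.

Choose $w_j(0)$ with $|w_j(0)|^2=r_j$ and $\bar\Pi(0)/|\Pi(0)|=\chi$. Apply the unitary map that takes the coordinate basis of $\Lambda$ to that of $\bigoplus\mathbb Rw_j(0)$. By Section 4, the resulting Joyce cylinder contains $\Sigma$ and has the same tangent spaces as $M$ along $\Sigma$.

The two cones are therefore special Lagrangian with the same phase, and they share an analytic hypersurface. A special Lagrangian submanifold of given phase is locally determined by such a hypersurface [HL, Theorem III.5.5]. So $M$ and the cylinder share an open piece. Both are complete, so $M$ is this Joyce cylinder.

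This proves Theorem B, with $\delta_n$ the number $\delta$ that Section 5.1 assigns to $\epsilon(n)$. ∎
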